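# Chiral spin liquid state of bosons with a moat dispersion: the exact low-density variational energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-dimensional bosons with the moat dispersion $(|k|-k_0)^2/2M$ have been proposed to form a chiral spin liquid (CSL), described by a filled Landau level with attached Chern–Simons flux. The energy per particle of this state is reported to scale with density as $n^2\ln^2n$, and a Monte Carlo study found the state favorable for $n<k_0^2/50\pi$. We calculate this energy in the thermodynamic limit, with all errors controlled. At low density it equals $(\pi n/2M)[\ln(k_0^2/\pi n)+\gamma-1+c_*+o(1)]$, where $c_*\approx0.15$ is an explicit integral. We also prove that it is at least $\pi n/13M$ at every commensurate density in the reported window. Thus the $n^2\ln^2n$ law does not hold, and throughout the window the trial state lies above the condensate estimate with which it was compared.

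*Keywords:* chiral spin liquid, moat band, flux attachment, equation of state

## 1. Introduction

Frustration can prevent a quantum magnet or a Bose gas from ordering at zero temperature. The resulting liquids are often described by emergent gauge fields [1], the Kalmeyer–Laughlin CSL being a standard example [2]. One source of frustration is a moat band, whose minimum is a closed curve in momentum space. Its density of states diverges as in one dimension, where impenetrable bosons have the energy of free fermions [3]. This suggests fermionizing moat-band bosons by Chern–Simons (CS) flux attachment [4,5].

Sedrakyan, Galitski and Kamenev [6] considered the state in which the fermions fill the Landau level that touches the bottom of the moat. They obtained an energy per particle $\sim n^2\ln^2n$. This would undercut the $n^{4/3}$ energies of the fragmented condensate (f-BEC) [7] and of the anisotropic Wigner crystal [8]. Wei and Sedrakyan [9] simulated the state with 60 particles. They reported that the law holds for $n\lesssim k_0^2/82\pi$, and that the CSL lies below the f-BEC up to $k_0^2/50\pi$. Moat bands have been pursued with cold atoms [10] and excitons [11], and recent theory continues to use the CSL as the low-density phase for contact interactions [12].

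Two earlier observations point in a different direction. A note in Ref. [6] mentions unpublished simulations by Radić and Galitski with a contribution linear in $n$, which it attributes to finite size. Ref. [13] found that the cusps of the lowest-level wavefunction produce a $k^{-6}$ momentum tail.

Here we determine the energy analytically. The state is defined at the commensurate densities $n=k_0^2/[2\pi(2l+1)]$, where $l$ is the level index. Our first result is that, as $l\to\infty$,

$$\boxed{\frac EN=\frac{\pi n}{2M}\left[\ln\frac{k_0^2}{\pi n}+\gamma-1+c_*+O(l^{-\eta})\right]}\tag{1}$$

for some $\eta>0$. Here $\gamma$ is Euler's constant and

$$c_*=2\int_0^1\frac{1-T(s)}{s(1+s)^2}\,ds,\qquad T(s)=\frac4{\pi^2}\Big\{\mathbf E^2+\big[\mathbf E-(1-s^2)\mathbf K\big]^2\Big\},\tag{2}$$

with $\mathbf K,\mathbf E$ the complete elliptic integrals of modulus $s$. Our second result is not asymptotic:

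$$\boxed{\frac EN\ge\frac{\pi n}{13M}\quad\text{for every }l\ge12,\ \text{that is, for }n\le\frac{k_0^2}{50\pi}.}\tag{3}$$

In both statements $N\to\infty$ is taken first, and they hold for the upper and the lower limit of $E/N$. Section 2 defines the state, Section 3 derives Eq. (1), and Section 4 derives Eq. (3). The appendices contain the technical proofs.

## 2. Uniform chiral spin liquid state

The Hamiltonian is

$$H=\sum_i\frac{(|k_i|-k_0)^2}{2M}+\frac{2g}M\sum_{i<j}\delta(z_i-z_j),\qquad k=-i\nabla .$$

We set $k_0=1$, identify points of the plane with complex numbers, and write $x^\perp=(-x_2,x_1)$. Define

$$B=2\pi n=\frac1{2l+1},\qquad A(x)=\frac B2x^\perp,\qquad \Pi=k-A .$$

The $l$-th Landau level is then the eigenspace $\Pi^2=1$. Its orbitals $\chi_j$, $j\ge0$, have angular momentum $j-l$. Let $\Psi_F$ be the normalized Slater determinant of the first $N$ of them. The trial state is

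$$\Phi=\prod_{i<j}\frac{\bar z_i-\bar z_j}{|z_i-z_j|}\,\Psi_F .\tag{4}$$

For $l=0$ this is the Girvin–MacDonald wavefunction [14].

We have chosen the sign of the phase so that the mean CS field equals the field defining the Landau level, as the calculations in Refs. [6,9] assume. The wavefunction displayed in Ref. [9] has the opposite relative sign. In that case the angular momentum per particle is $N-1-l$, while $\langle|z|^2\rangle=(N+2l+1)/B$. The Cauchy–Schwarz inequality gives $\langle k^2\rangle\ge B(N-1-l)^2/(N+2l+1)$, so $E/N$ diverges with $N$. It therefore suffices to study Eq. (4).

Let $P_N$ be the projector onto the occupied orbitals and $n_N(x)=P_N(x,x)\le n$. The projector onto the whole level has the kernel

$$P(x,y)=nF(|x-y|)\,e^{iA(y)\cdot x},\qquad F(r)=e^{-Br^2/4}L_l(Br^2/2).$$

The particles fill a disc of radius $r_N=\sqrt{2N/B}$. We call $x$ a *bulk point* if $|x|\le r_N-N^{1/4}$. Limits $N\to\infty$ are taken along arbitrary sequences of bulk points, so they are uniform in the bulk.

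Below, $C$ denotes absolute constants and $X\lesssim Y$ means $|X|\le CY$. Appendix A proves three facts.

* **(a)** The function $|P(\xi,0)|^2/n$ is a probability density in $\xi$. Write $\ln\xi_l$ for the mean of $\ln|\xi|$. Then $\xi_l>1/B$ and $\ln(B\xi_l)=O(B^2)$.
* **(b)** For $R\ge1$ and $|x|,|y|\le R$, one has $P(x,y)=n[J_0(|x-y|)+O(BR^C)]$, together with derivatives of any fixed order. Also $|F(r)|\lesssim r^{-1/2}$ for $1\le r\le1/B$.
* **(c)** For $|z|\le r_N-\ln N$, the difference $n-n_N(z)$ is smaller than any power of $1/N$. For $|z|\ge r_N$, one has $n_N(z)\le C_lNe^{-c_l(|z|-r_N)^2}$. Near a bulk point, $P_N\to P$ with all derivatives after a magnetic translation.

## 3. Expectation values with uniform CSL states

### 3.1. Variational energy

Write $Z=(z_2,\dots,z_N)$, $\phi(x,Z)=\sqrt N\,\Phi$ and $\psi(x,Z)=\sqrt N\,\Psi_F$. The contact term does not contribute, since $\Phi$ vanishes when two particles meet. Hence

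$$\varepsilon\equiv\frac{2ME}N=\frac1N\int dx\,dZ\,|D\phi|^2,\qquad D=|k|-1=b(k)(k^2-1),\qquad b(k)=\frac1{1+|k|}.$$

Let $\kappa(x)=x^\perp/|x|^2$, and let $a(x)=\sum_{j\ge2}\kappa(x-z_j)-A(x)$ be the fluctuating CS potential. From $\Pi^2\psi=\psi$ and $\nabla\cdot a=0$ we obtain

$$(k^2-1)\phi=(\text{phase})\times\big(-2a\cdot\Pi+a^2\big)\psi .\tag{5}$$

No delta functions occur, because $\phi$ is locally Lipschitz in $x$.

The operator $b(k)$ is convolution with the radial function

$$\beta(x)=\int_0^\infty\frac{te^{-t}\,dt}{2\pi(t^2+|x|^2)^{3/2}}\lesssim\min(|x|^{-1},|x|^{-3}).$$

Cut $\beta$ off smoothly between radii $L/2$ and $L$, and denote the resulting objects by $\beta_L$, $b_L$ and $D_L=b_L(k)(k^2-1)$. Both $\beta-\beta_L$ and its gradient have $L^1$ norm $O(1/L)$, so $|b-b_L|\lesssim b/L$. Consequently

$$\varepsilon=\frac{1+O(1/L)}N\int w(x)\,dx,\qquad w(x)=\int dZ\,|D_L\phi(x,Z)|^2 .\tag{6}$$

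We use the scales

$$L=B^{-\eta_0},\qquad R=L^5,\qquad\lambda=\ln(1/B).$$

The exponent $\eta_0>0$ is so small that each quantity $nR^C$ below is bounded by a positive power of $n$. A contribution to $w$ is *negligible* if it is $O(n^{2+\eta})$ for some $\eta>0$. The leading terms will be $O(n^2\lambda)$. By the Cauchy–Schwarz inequality, we may therefore drop any term in $D_L\phi$ whose squared norm is negligible.

### 3.2. Fluctuations of the gauge field

Fix a bulk point $x$ and move it to the origin by a magnetic translation. The symbols $\psi$, $P_N$ and $n_N$ now refer to the translated objects. Call $z_j$ *near* if $|z_j|\le R$, and *far* otherwise. Let $\nu$ be the number of near particles. Up to a phase independent of $y$, for $|y|<R$,

$$\phi(y,Z)=e^{-i\vartheta(y)}\prod_{\rm near}e^{-i\arg(y-z_j)}\,\psi(y,Z),$$

where

$$\alpha(y)=\sum_{\rm far}\kappa(y-z_j)-A(x),\qquad\vartheta(y)=\int_0^y\alpha\cdot dy'.$$

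In this frame, $a(y)=\sum_{\rm near}\kappa(y-z_j)+\alpha(y)-A(y)$.

Consider $\alpha(y)$ in the $N$-particle state $\Psi_F$. Its mean tends to zero, by (c) and Newton's theorem for radial densities. Its value at the origin is, up to a constant, the sum over particles of $f(z)=-\kappa(z)1_{|z|>R}$. Appendix A shows that the variance, summed over the two components, tends to

$$\operatorname{Var}f=\frac12\int d\xi\,|P(\xi,0)|^2\int dz\,|f(z+\xi)-f(z)|^2 .$$

The inner integral is the field energy of two oppositely charged rings of radius $R$. It equals $4\pi\ln(|\xi|/R)$ for $|\xi|\ge2R$, and is bounded for $|\xi|<2R$. Since $|P|\le n$, fact (a) gives

$$\operatorname{Var}f=2\pi n\ln(\xi_l/R)+O(n^2R^2).\tag{7}$$

A logarithm of this size also appears in the calculation of $\langle k^2\rangle$ in Ref. [6].

To control the errors, define

$$m(Z)^2=\int_{|y|\le2L}|\psi(y,Z)|^2dy,\qquad [\![X]\!]=\int dZ\,m(Z)^2X(Z),$$

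$$\bar\alpha=BL+\sup_{|y|\le L}|\alpha(y)|,\qquad\delta\alpha=\sup_{|y|\le L}|\alpha(y)-\alpha(0)|,$$

$$t(z)=1+\max(0,-\ln|z|),\qquad S=\sum_{\rm near}t(z_j)^2\ge\nu .$$

Appendix B proves, in the limit $N\to\infty$,

$$\begin{gathered}[\![\delta\alpha^2]\!]\lesssim\frac{n^2L^4}{R^2},\qquad[\![\bar\alpha^4]\!]\lesssim nL^2\Big(n^2\lambda^2+\frac{n\lambda}{R^2}\Big),\\ [\![S(\bar\alpha^2+\bar\alpha^4)]\!]+[\![1_{\nu\ge2}\,\nu^3S]\!]\lesssim n^3\lambda R^C.\end{gathered}\tag{8}$$

For each $Z$, the function $\psi$ solves the elliptic equation $\Pi^2\psi=\psi$, whose coefficients are bounded on $|y|\le2L$. Thus $\psi$ and its first two derivatives are $O(m)$ on $|y|\le L+1$. Since $\psi(z_j,Z)=0$, we also have $|\psi(y,Z)|\lesssim m\min(1,|y-z_j|)$ for $|y|\le L$.

Insert these bounds in Eq. (5) and use $\int\beta_L(y)|y-z|^{-1}dy\lesssim t(z)$. This gives

$$|D_L\phi(0,Z)|\lesssim m\Big[\nu\sum_{\rm near}t(z_j)+\bar\alpha+\bar\alpha^2\Big].\tag{9}$$

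By Eq. (8), configurations with $\nu\ge2$ are negligible. It remains to treat $\nu=0$ and $\nu=1$.

### 3.3. Configurations with no near particle

For $\nu=0$ and $|y|\le L$, Eq. (5) becomes

$$(k^2-1)\phi(y)=-2\alpha(0)\cdot k\psi(y)+O\big(m[\delta\alpha+BL+L\bar\alpha^2]\big).$$

Each component of $k\psi$ solves the Helmholtz equation with a source $O(BLm)$. Its average over the circle of radius $r\le L$ is therefore $J_0(r)k\psi(0)+O(BL^3m)$. Integration against $\beta_L$ yields

$$D_L\phi(0)=-2b_L(1)\,\alpha(0)\cdot k\psi(0)+O\big(m[\delta\alpha+BL+L^2\bar\alpha^2]\big).$$

By Eq. (8), the remainder is negligible. We may also remove the restriction $\nu=0$ from the main term, at a cost $O([\![S\bar\alpha^2]\!])$.

Let $c(h)$ annihilate a fermion in the orbital $h$, and let $\delta N(f)$ be $\sum_jf(z_j)$ minus its mean in $\Psi_F$. Then $\partial_i\psi(0,\cdot)=c(h_i)\Psi_F$, where $h_i=\partial_{y_i}P_N(\cdot,y)|_{y=0}$. We use the commutation rule $\delta N(f)c(h)=c(h)\delta N(f)-c(fh)$, together with Wick's theorem in the form

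$$\Big\|\sum_ic(h_i)\delta N(f_i)\Psi_F\Big\|^2=\sum_{i,j}\Big[\langle h_j,h_i\rangle\operatorname{Cov}(f_i,f_j)-\langle P_N^\perp f_ih_j,P_N^\perp f_jh_i\rangle\Big].$$

As $N\to\infty$, one has $\langle h_j,h_i\rangle\to n[\delta_{ij}/2+O(B)]$.

The limiting orbitals obey $|h_i(z)|\lesssim n|z|^{-1/2}$ for $R\le|z|\le1/2B$, by (b) and the elliptic estimate. Beyond $1/2B$ we use $|f|\le2B$ and $\|h_i\|^2\lesssim n$. Thus $\|f_ih_j\|^2\lesssim n^2/R$, and the commutator and exchange terms are negligible.

Finally, $b_L(1)=\frac12+O(1/L)$. Up to negligible terms, Eq. (7) now gives

$$w_{\nu=0}=\frac n2\operatorname{Var}f=\pi n^2\ln\frac{\xi_l}R .\tag{10}$$

### 3.4. Configurations with one near particle

Let the near particle be at $z$, and define

$$\Lambda_z\psi=D_L\big[e^{-i\arg(y-z)}\psi(y)\big]\big|_{y=0}.$$

On functions vanishing at $z$, this functional is bounded by $Ct(z)$ times the $C^2$ norm on $|y|\le L+1$. Commuting $k^2$ through $e^{-i\vartheta}$ gives

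$$D_L\phi(0)=\Lambda_z\psi+O\big(m\,t(z)[L\bar\alpha+\bar\alpha^2]\big).$$

The remainder is negligible by Eq. (8). So is the error in replacing $1_{\nu=1}|\Lambda_z\psi|^2$ by $\sum_{\rm near}|\Lambda_{z_j}\psi|^2$.

After integration over the other particles, $\Lambda_z$ and its conjugate act on the two variables of

$$P_N(y,y')P_N(z,z)-P_N(y,z)P_N(z,y').$$

This kernel vanishes at $y=z$ and at $y'=z$. By (b) and (c), its limit agrees, up to $O(n^2BR^C)$ with derivatives, with

$$n^2\big\langle u_e(y-z)\,\overline{u_e(y'-z)}\big\rangle_e,\qquad u_e(y)=e^{ie\cdot y}-J_0(|y|),$$

where the average is over unit vectors $e$.

Rotation invariance lets us take $e=(1,0)$. Put $W(y)=e^{-i\arg y}u_e(y)$. Up to negligible terms,

$$w_{\nu=1}=n^2\int_{|y|\le R}|D_LW|^2dy=\pi n^2\big[\ln R+\ln2+\gamma-1+c_*\big].\tag{11}$$

The integral is evaluated in Appendix C.

The auxiliary radius $R$ cancels in the sum of Eqs. (10) and (11). The bulk has area $(N/n)(1+o(1))$, and Appendix B shows that all other points contribute $o(N)$ to Eq. (6). Since $\ln\xi_l=\ln(1/2\pi n)+O(B^2)$, Eq. (1) follows.

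This derivation also locates the discrepancy with earlier work. Ref. [6] averages the gauge-field fluctuations before taking the square root in $|k|$. That step retains the squared mean shift of $|k|$ and discards its variance. Ref. [9] estimates the mean square of the fluctuation operator as $n^2\ln^2n$ by dimensional analysis. However, that operator contains the term $-2a\cdot\Pi$, and $|\Pi|=k_0$ does not vanish with the density. This term produces Eq. (10).

## 4. Energy bound at finite density

The one-body density matrix is $\rho_N(x,y)=\int\phi(x,Z)\bar\phi(y,Z)\,dZ$. Let $u(z)$ be the phase factor of $(y-z)/(x-z)$, and let $U=P_NuP_N$ act on the occupied orbitals. Expand both determinants along the first particle and integrate over the others, as in Lenard's one-dimensional calculation [15]. This gives

$$\rho_N(x,y)=\big\langle P_N(\cdot,x),\operatorname{adj}(U)\,P_N(\cdot,y)\big\rangle,$$

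where $\operatorname{adj}$ denotes the adjugate matrix.

The norm of $\operatorname{adj}(U)$ is the product of the $N-1$ largest singular values $\sigma_i\le1$ of $U$. Since $\sigma\le e^{-(1-\sigma^2)/2}$,

$$|\rho_N(x,y)|\le\sqrt{n_N(x)n_N(y)}\;e^{(1-V_N)/2},$$

where

$$V_N=\sum_i(1-\sigma_i^2)=\frac12\iint|P_N(z,z')|^2\,|u(z)-u(z')|^2\,dz\,dz'.$$

In the bulk, Fatou's lemma gives $\liminf V_N\ge V(r)$, where $r=|x-y|$ and $V$ is the same integral with $P$ in place of $P_N$. Appendix D proves that, for all $l$ and $r$,

$$V(r)\ge\frac{Br^2}2\ln\frac e{Br}.\tag{12}$$

The expectation of $J_0(r|k|)$ equals $N^{-1}\int\rho_N(y+s,y)\,dy$, averaged over $|s|=r$. By (c), points outside the bulk contribute $o(1)$. Therefore

$$\limsup_{N\to\infty}\big|\langle J_0(r|k|)\rangle\big|\le e^{(1-V(r))/2}.\tag{13}$$

A state concentrated on the moat would instead have $\langle J_0(r|k|)\rangle\approx J_0(r)$. To quantify the difference, we use three elementary facts, also proved in Appendix D. Beyond 14, consecutive extrema of $J_0$ are less than $3.2$ apart. At any such extremum $r$,

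$$|J_0(r)|\ge\frac{0.79}{\sqrt r},\qquad 1-\frac{J_0(rq)}{J_0(r)}\le\frac23r^2(q-1)^2\quad\text{for all }q\ge0.\tag{14}$$

Now let $l\ge12$, so that $B\le1/25$. Choose an extremum $r$ with

$$\sqrt{8/B}\le r\le\sqrt{8/B}+3.2 .$$

Then $r>14$ and $r^2\le12.04/B$. The right side of Eq. (12) is increasing on this interval, so $V(r)\ge4-2\ln(8B)$. The bound in Eq. (13) is therefore at most $8e^{-3/2}B<1.79B$.

On the other hand, $|J_0(r)|\ge0.424B^{1/4}$. The ratio of these two quantities is at most $4.23B^{3/4}<0.38$. Taking the expectation of Eq. (14) with $q=|k|$ gives

$$\liminf_{N\to\infty}\varepsilon\ge\frac32\cdot\frac{0.62}{r^2}\ge\frac{0.93}{12.04}B>\frac B{13},$$

which is Eq. (3).

The f-BEC estimate used in Ref. [9] is $\varepsilon=2(2\pi)^{-4/3}B^{4/3}$. For $B\le1/25$ it is below $0.06B$, and hence below $B/13$. The CSL trial energy thus exceeds it at every commensurate density in the reported window.

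At low density the comparison does not require the f-BEC estimate. Take the crystal of Ref. [8], with one boson in each rectangle of sides $d_2=2n^{-1/3}$ and $d_1=1/(nd_2)$. Use the orbital $e^{ix_1}\cos(\pi x_1/d_1)\cos^2(\pi x_2/d_2)$ in each cell. The contact energy vanishes, and the inequality $\big||k|-1\big|\le|k_1-1|+k_2^2/2$ gives

$$\varepsilon_{\rm crystal}\le\Big(\frac\pi{d_1}+\frac{2\pi^2}{\sqrt3\,d_2^2}\Big)^2\le84\,n^{4/3}.$$

By Eq. (1), the CSL energy exceeds this by a factor of at least order $n^{-1/3}\ln(1/n)$.

## 5. Conclusion and outlook

We have obtained the first two terms of the variational equation of state of the uniform CSL, and an explicit lower bound covering the window previously studied by Monte Carlo. The energy per particle is of order $n\ln(k_0^2/n)/M$. The state (4) is therefore not a candidate for the dilute ground state. A repulsion of finite range can only increase its energy.

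Equation (1) also gives the root-mean-square distance of the momentum from the moat, which time-of-flight measurements probe. It is asymptotic to $[\pi n\ln(k_0^2/n)]^{1/2}$, whereas Ref. [9] anticipated a width of order $n\ln n$.

We have not reproduced the 60-particle data of Ref. [9]. The ratio of the droplet radius to the cyclotron radius is $[2N/(2l+1)]^{1/2}$, so the thermodynamic regime requires $N\gg l$. That simulation used $10\le l\le100$.

Our results concern the wavefunction (4). They do not give a lower bound on the true ground-state energy, and they do not exclude other chiral states or CSL phases of lattice models at high filling. Whether a nonuniform flux-attached determinant can reach the $n^{4/3}$ scale remains open.

## Appendix A. Properties of the Landau projector

**Fact (a).** With $t=B|\xi|^2/2$, the probability measure is $e^{-t}L_l(t)^2dt$. The polynomial $L_l-L_l^{(s)}$ has degree below $l$ and coefficients $O(s)$. Orthogonality of the generalized Laguerre polynomials gives

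$$\int_0^\infty t^se^{-t}L_l^2\,dt=\frac{\Gamma(l+1+s)}{l!}+O(s^2).$$

Thus the mean of $\ln t$ is $\Gamma'(l+1)/\Gamma(l+1)$. This exceeds $\ln(l+\frac12)$ by a positive amount $O(l^{-2})$, which proves (a).

**Fact (b).** One has $|F|\le1$, $F(0)=1$, and

$$F''+F'/r+F=B^2r^2F/4 .$$

Variation of constants and interior elliptic estimates give the comparison with $J_0$.

For the decay we use Sonin's method [16]. The function $v=\sqrt r\,F$ solves $v''+Qv=0$, with $Q=1+1/4r^2-B^2r^2/4$. Since $Q$ decreases, so does $v'^2+Qv^2$. Moreover $Q\ge3/4$ for $r\le1/B$, so $v$ is bounded on $[1,1/B]$.

**Fact (c).** In the lowest level, with $t=B|z|^2/2$,

$$|\chi_j|^2=ne^{-t}t^j/j!\le ne^{-(\sqrt t-\sqrt j)^2}.$$

The orbitals of level $l$ are obtained from these by $l$ covariant derivatives. Interior elliptic estimates in the local gauge therefore give

$$|\chi_j(z)|^2\le C_l\exp\big[-c_l(|z|-\sqrt{2j/B})^2\big].$$

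Summation over $j\ge N$ and over $j<N$ proves the two density bounds. The projector $P-P_N$ has diagonal $n-n_N$. Near a bulk point it therefore tends to zero strongly, and its kernel tends to zero with all derivatives.

**Convergence of the variance.** For a component of $f$, in Hilbert–Schmidt norms,

$$\|P_N^\perp fP_N\|^2=\|P^\perp fP_N\|^2+\|(P-P_N)fP_N\|^2 .$$

The operator $P^\perp fP$ is Hilbert–Schmidt, so the first term tends to $\|P^\perp fP\|^2=\frac12\iint|P|^2(f(z)-f(z'))^2$.

In the second term, split $f$ into its parts inside, outside and within the layer of half-width $\ln N$ around the edge. The first two parts contribute $o(1)$ by (c). The layer contributes at most $n\int_{\rm layer}f^2=O(N^{-1/4}\ln N)$.

## Appendix B. Proof of equation (8) and the edge estimate

Consider a Slater state with projector $Q\le P$, and a bounded real function $f$. The variance of $\sum_jf(z_j)$ is $v=\|Q^\perp fQ\|^2\le n\int f^2$.

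Applying $\delta N(f)$ twice produces components with zero, one and two particle-hole pairs. Their squared norms are at most $v^2$, $4\|f\|_\infty^2v$ and $2v^2$, respectively. Hence

$$\langle\delta N(f)^4\rangle\le3v^2+4\|f\|_\infty^2v .\tag{B.1}$$

With the weight $|\psi(y_0,Z)|^2/n_N(y_0)$, the positions $Z$ are distributed as in a Slater state with $Q\le P_N$ and $P_N-Q$ of rank one. Conditioning on one more particle makes the rank two. By Hadamard's inequality, the $p$-point correlation functions of these states are at most $n^p$.

Passing from $P_N$ to $Q$ shifts the mean, and increases the standard deviation, by at most $C\sup_h\|fh\|$. The supremum is over unit vectors $h$ in the Landau level, all of which satisfy $|h|^2\le n$.

Take $f_y(z)=\kappa(y-z)1_{|z|>R}$ with $|y|\le2L$. Splitting the integral at $|z|=n^{-1/2}$ gives $\|f_yh\|^2\lesssim n\lambda$. Also $n\int|f_y-f_0|^2\lesssim nL^2/R^2$. Together with Eqs. (7) and (B.1), this shows that in all the conditioned states

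$$\langle|\alpha(y)|^2\rangle\lesssim n\lambda,\qquad\langle|\alpha(y)|^4\rangle\lesssim n^2\lambda^2+\frac{n\lambda}{R^2},\qquad\langle|\alpha(y)-\alpha(0)|^2\rangle\lesssim\frac{nL^2}{R^2}.$$

The components of $\alpha$ are harmonic for $|y|<R$. Their suprema on $|y|\le L$ are thus controlled by averages over $|y|=2L$, and obey the same bounds.

The integration over $y_0$ in $[\![\cdot]\!]$ supplies a factor $O(nL^2)$. For terms containing $S$, condition on the particle marked in the sum. This supplies a factor $n\int_{|z|\le R}t(z)^2dz\lesssim nR^2$. If $\nu\ge2$, the remaining near particles supply a further factor $O(nR^2)$, since their $p$-th factorial moments are at most $(\pi nR^2)^p$. This proves Eq. (8).

Equation (9) also holds outside the bulk. Fix $l$ and put $d=\max(0,|x|-r_N)$. By (c) and Newton's theorem, the mean of $\alpha$ is $O(\ln N+d)$. Its variance is at most $\int n_N|f_y|^2=O(\ln N)$. The preceding argument then gives

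$$w(x)\le C_l(\ln N+d)^4\sup_{|y|\le2L}n_N(x+y),$$

with $n_N$ in the original coordinates. By (c), the integral over all non-bulk points is $O(N^{3/4}\ln^4N)=o(N)$.

## Appendix C. Derivation of equation (11)

In polar coordinates $(r,\theta)$,

$$(k^2-1)W=\frac{e^{-i\theta}}{r^2}(1+2i\partial_\theta)\big(e^{iy_1}-J_0(r)\big).$$

This is $O(1/r)$ everywhere. For large $r$ it equals $2e^{iy_1-i\theta}\sin\theta/r+O(r^{-2})$. Convolving with $\beta-\beta_L$ and with $\beta$, we find

$$|(D-D_L)W|\lesssim\frac1{L(L+r)},\qquad DW=e^{iy_1-i\theta}\frac{\sin\theta}r+O\Big(\frac{\ln r}{r^2}\Big)\quad(r\ge2).$$

Near the origin, $DW$ has at most a logarithmic singularity. Replacing $D_L$ by $D$ in Eq. (11) thus changes the integral by $O(\ln R/L)$.

The Fourier transform of $e^{-i\theta}$ is $-2\pi i\,h(k)$, where $h(k)=(k_1-ik_2)/|k|^3$ is taken as a principal value. Put $Q=k-(1,0)$ and $h_{\rm av}(k)=\langle h(k-e)\rangle_e$. Then

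$$\widehat{DW}=-2\pi i\,(|k|-1)\,[h(Q)-h_{\rm av}(k)].$$

We subtract the reference function defined by $\widehat G=-2\pi i\,Q_1h(Q)e^{-|Q|}$. The Laplace transforms of $J_0$ and $J_2$ give

$$G=-\frac i2e^{iy_1}\left[\frac1\tau-e^{-2i\theta}\frac{\tau-1}{\tau(\tau+1)}\right],\qquad\tau=\sqrt{1+r^2},$$

and therefore

$$\int_{r\le R}|G|^2dy=\pi(\ln R-1)+O(1/R).$$

The difference $DW-G$ is $O(r^{-2}\ln r)$ at infinity and belongs to $L^{3/2}\cap L^2$. Since $\widehat G\in L^{3/2}$, Parseval's formula applies to the cross term as well as to $|DW-G|^2$. Thus

$$\int_{r\le R}|DW|^2dy=\pi(\ln R-1)+I+O(\ln R/R),$$

where the following integral converges absolutely:

$$I=\int d^2k\left[(|k|-1)^2|h(Q)-h_{\rm av}(k)|^2-\frac{Q_1^2e^{-2|Q|}}{|Q|^4}\right].$$

Remove the strip $\big||k|-1\big|<\delta$ and evaluate the two terms separately.

**First term.** Write $q=|k|$. The angular average of $|h(Q)-h_{\rm av}|^2$ is

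$$\frac{1+q^2}{|1-q^2|^3}-\mathcal U'(q)^2,\qquad\mathcal U(q)=\langle|k-e|^{-1}\rangle_e .$$

Here $\mathcal U=2\mathbf K(q)/\pi$ for $q<1$, and $\mathcal U=2\mathbf K(1/q)/\pi q$ for $q>1$. Substitute $s=\min(q,1/q)$, and use $\mathbf K'=[\mathbf E-(1-s^2)\mathbf K]/[s(1-s^2)]$, where the prime denotes the derivative. Up to $o(1)$, the first term becomes

$$2\pi\int_0^{1-\delta}\left[\frac{s(3+s^2)}{(1-s)(1+s)^3}+\frac{1-T(s)}{s(1+s)^2}\right]ds=\pi\Big[\ln\frac1{2\delta}+\frac12+c_*\Big]+o(1).$$

**Second term.** The strip may be replaced by $|Q_1|<\delta$. Indeed, the two strips agree in the limit after rescaling $Q$ by $\delta$. For any fixed $p>2$, the part of either strip with $|Q|>p\delta$ contributes $O(p^{-3}+\delta)$. Up to $o(1)$, the second term is therefore

$$\int_0^{2\pi}\cos^2\varphi\left[\ln\frac{|\cos\varphi|}{2\delta}-\gamma\right]d\varphi=\pi\Big[\ln\frac1{4\delta}-\gamma+\frac12\Big].$$

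Subtraction gives $I=\pi(\ln2+\gamma+c_*)$, which proves Eq. (11). Termwise integration of $T=1-\frac12s^2+\frac7{32}s^4+\frac3{64}s^6+\cdots$ gives $c_*\approx0.15$.

## Appendix D. Proof of equations (12) and (14)

**The variance bound.** Place $x,y$ at $\pm s/2$, with $|s|=r$. Then

$$V=\frac12\int|P(\xi,0)|^2\Delta(\xi)\,d\xi,\qquad\Delta(\xi)=\int|u(z+\xi/2)-u(z-\xi/2)|^2dz .$$

In complex notation, $u(z+\xi/2)/u(z-\xi/2)$ is the phase factor of

$$\frac{z^2-(\xi+s)^2/4}{z^2-(\xi-s)^2/4}.$$

Substitute

$$z^2=\frac{\xi^2+s^2}4+\frac{s\xi}2\cosh\zeta,\qquad\zeta=p+i\varphi,\quad p>0,\quad0\le\varphi<2\pi .$$

The ratio becomes $\tanh^2(\zeta/2)$, and the integrand of $\Delta$ becomes $4\sin^2\varphi/|\sinh\zeta|^2$. Write $\xi/s=e^\omega$, with $\omega=\mu+i\sigma$. Including the Jacobian and the two values of $z$, we obtain

$$\Delta(\xi)=r|\xi|\int_0^\infty dp\int_0^{2\pi}\frac{\sin^2\varphi\,d\varphi}{|\cosh\omega+\cosh\zeta|}.$$

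Since $\cosh\omega+\cosh\zeta=2\cosh\frac{\zeta+\omega}2\cosh\frac{\zeta-\omega}2$, the mean of $\ln|\cosh\omega+\cosh\zeta|$ over $\sigma$ is $\max(p,|\mu|)-\ln2$. Jensen's inequality gives

$$\langle\Delta\rangle_\sigma\ge2\pi r|\xi|\int_0^\infty e^{-\max(p,|\mu|)}dp=2\pi r^2e^{\mu-|\mu|}(1+|\mu|)\ge2\pi r^2(1+\mu).$$

The last step is an equality for $\mu\ge0$. For $\mu<0$ it holds because $e^{2\mu}(1-\mu)$ is convex there and has tangent $1+\mu$ at zero.

Now $\mu=\ln(|\xi|/r)$, so fact (a) yields $V\ge\pi nr^2[1+\ln(\xi_l/r)]$. This implies Eq. (12).

**The Bessel inequalities.** The function $\sqrt t\,J_1(t)$ solves $v''+(1-3/4t^2)v=0$. By Sturm comparison, its zeros beyond 14 are less than $3.2$ apart.

For $v=\sqrt t\,J_0(t)$, the quantity $v'^2+(1+1/4t^2)v^2$ decreases to $2/\pi$. At an extremum $r$ of $J_0$ it equals $rJ_0(r)^2(1+1/2r^2)$. This proves the first inequality in Eq. (14).

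For the second, put $Y(t)=J_0(t)/J_0(r)$, so that $Y(r)=1$ and $Y'(r)=0$. Bessel's equation shows that $Y^2+Y'^2$ decreases and that $t^2(Y^2+Y'^2)$ increases. Hence $(Y^2+Y'^2)^{1/2}\le\max(1,r/t)$. There are three ranges.

* For $t\ge r-3$, one has $|Y''|\le\sqrt{1+t^{-2}}\max(1,r/t)<4/3$. Taylor's formula gives $1-Y\le\frac23(t-r)^2$.
* For $r/2\le t\le r-3$, one has $1-Y\le3\le\frac23(t-r)^2$.
* For $t\le r/2$, one has $1-Y\le1+\sqrt r/0.79\le r^2/6\le\frac23(t-r)^2$.

Setting $t=rq$ completes the proof.
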